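\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{{\bf Antichains of bounded diameter in the linear range}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two classical themes of extremal set theory are families without containments and families whose members are pairwise close. A family of subsets of $[n]$ has diameter at most $d$ if any two of its members differ in at most $d$ elements. Milner (1968) showed that an antichain whose pairwise unions have at most $d<n$ elements has at most $\binom{n}{\lfloor d/2\rfloor}$ members. Frankl (2017) obtained the same bound for antichains of diameter at most $d$ when $d=O(\sqrt n)$, and asked whether one can go further. In this paper, we answer his question by proving the bound for all $n\ge Cd$, where $C$ is an absolute constant, and we find all extremal families in this range. For even $d$, we prove the bound whenever $d<2n/3$, and also whenever $0<n-d\le\sqrt{n+2}$.
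\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and $\binom{X}{k}$ for the family of $k$-subsets of a set $X$. For a family $\cF\subseteq 2^{[n]}$, its $i$-th layer is $\cF_i=\cF\cap\binom{[n]}{i}$, and $\cF^c=\{[n]\setminus A:A\in\cF\}$. The {\it density} of a $k$-uniform family is its size divided by $\binom nk$, and its {\it shadow} $\partial\cF$ consists of the $(k-1)$-sets that lie in some member. We abbreviate $S\cup\{x\}$ to $S+x$. Two families are isomorphic if a permutation of $[n]$ carries one to the other. A binomial coefficient with a negative lower entry is zero.

\subsection{Families with bounded unions or bounded diameter}

A family $\cF$ is {\it $d$-union} if $|A\cup B|\le d$ for all $A,B\in\cF$. The {\it distance} between $A$ and $B$ is the size of the symmetric difference $A\sd B$, and the {\it diameter} of $\cF$ is the largest distance between two members. Every $d$-union family has diameter at most $d$. Katona found the largest $d$-union families, and Kleitman showed that the weaker hypothesis gives the same bound.

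\begin{theorem}[Katona \cite{Kat1964}, Kleitman \cite{Kle1966}]\label{thm-KK}
Let $n>d$ and let $\cF\subseteq2^{[n]}$ have diameter at most $d$.\\
{\rm (1)} If $d=2r$, then $|\cF|\le\sum_{i\le r}\binom ni$.\\
{\rm (2)} If $d=2r+1$, then $|\cF|\le\sum_{i\le r}\binom ni+\binom{n-1}{r}$.
\end{theorem}

Frankl \cite{Fra2017} proved a stability version of Katona's theorem, and Li and Wu \cite{LW2024} determined the next level of stability.

\subsection{Antichains with bounded diameter}

A family is an {\it antichain} if no member contains another. Sperner \cite{Spe1928} proved that an antichain in $2^{[n]}$ has at most $\binom{n}{\lfloor n/2\rfloor}$ members. The antichain counterpart of Katona's theorem is due to Milner.

\begin{theorem}[Milner \cite{Mil1968}]\label{thm-Mil}
If $n>d$ and $\cF\subseteq 2^{[n]}$ is a $d$-union antichain, then $|\cF|\le\binom{n}{\lfloor d/2\rfloor}$.
\end{theorem}

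Theorem \ref{thm-KK} reduces to the $d$-union case by compressing sets downwards. Compression destroys the antichain property, so the diameter version of Milner's theorem needs other arguments. Frankl proved it for large $n$.

\begin{theorem}[Frankl \cite{FraAnti}]\label{thm-Fra}
There is a function $n_0(d)=O(d^2)$ such that, for $n\ge n_0(d)$, every antichain in $2^{[n]}$ of diameter at most $d$ has at most $\binom{n}{\lfloor d/2\rfloor}$ members.
\end{theorem}

Frankl \cite[Section 7]{FraAnti} raised the question of extending this range; see also the account in \cite{XY}. Theorem \ref{thm-Mil} suggests what the final answer should be.

\begin{problem}\label{prob1}
Does the bound of Theorem \ref{thm-Fra} hold beyond the range $d=O(\sqrt n)$? Does it hold for all $n>d$?
\end{problem}

Later work has dealt with two neighbouring conditions. The first is that $|A\setminus B|\le r$ for all ordered pairs of members, which is stronger than having diameter at most $2r$. After results of Frankl \cite{Fra1985}, Gao, Liu and Xu \cite{GLX2023}, and Xu and Yip \cite{XY}, the sharp bound $\binom nr$ for such antichains was recently proved for all $n\ge 2r-1$ by Ge, Xu and Zhao \cite{GXZ2026}. Their argument uses the bound on both differences. The second condition is that $\min\{|A\setminus B|,|B\setminus A|\}\le r$, which is weaker than having diameter at most $2r+1$. Here Nagy and Patk\'os \cite{NP2021} proved the bound $\sum_{i\le r}\binom ni$ and asked whether it can be lowered to $\binom nr$; see also \cite{XY}. As far as we know, the quadratic threshold in Theorem \ref{thm-Fra} has not been improved in order of magnitude.

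In this paper, we answer the first question of Problem \ref{prob1} by reaching the linear range. An antichain of diameter at most $1$ has at most one member, so we assume $d\ge2$. For odd $d=2r+1$ the layers are not the only extremal examples. Put
\[
\cM(n,r):=\left(\tbinom{[n]}{r}\setminus\tbinom{[2r+1]}{r}\right)\cup\tbinom{[2r+1]}{r+1}.
\]
This is an antichain with $\binom nr$ members, and its diameter is $2r+1$ when $n\ge 3r+1$.

\begin{theorem}[Main result]\label{thmmain}
There is an absolute constant $C$ with the following property. Let $r\ge1$, $n\ge Cr$ and $d\in\{2r,2r+1\}$. If $\cF\subseteq2^{[n]}$ is an antichain of diameter at most $d$, then
\[ |\cF|\le\binom nr. \]
{\rm (1)} For $d=2r$, equality holds if and only if $\cF$ or $\cF^c$ is $\binom{[n]}{r}$.\\
{\rm (2)} For $d=2r+1$, equality holds if and only if $\cF$ or $\cF^c$ is isomorphic to $\binom{[n]}r$ or to $\cM(n,r)$.
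\end{theorem}

For even diameter we obtain an explicit and much wider range.

\begin{theorem}\label{thmeven}
Let $n>2r\ge 2$ and let $\cF\subseteq2^{[n]}$ be an antichain of diameter at most $2r$. Then $|\cF|\le\binom nr$ in each of the following cases.\\
{\rm (1)} $n\ge3r+1$.\\
{\rm (2)} $(n-2r)^2\le n+2$.
\end{theorem}

In particular, the bound holds for all $n>d$ when $d\in\{2,4,6\}$. We do not settle the second question of Problem \ref{prob1} in general; the remaining cases are listed in Section \ref{sec6}.

The plan for Theorem \ref{thmmain} comes from Frankl \cite{Fra2017} and Li and Wu \cite{LW2024}. They cut a family into layers and use cross-intersection inequalities to pay for the sets in high layers with the sets that these exclude from low layers. The one intersecting layer left over is handled by a stability theorem for uniform families. Two things change in our setting. The layers have to be taken around a centre, which must first be found. Also, the low layers of an antichain may be empty anyway, so the whole payment has to come from the $r$-th layer, where it competes with the shadow of the layer above. For Theorem \ref{thmeven}, we pass to a statement about two families and split both on one element, as in the inductive proof of the cross-intersection inequality in \cite{LW2024}.

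\medskip\noindent
{\bf Organization.}
Section \ref{sec2} collects the known results that we use. In Section \ref{sec3}, we prove a theorem on pairs of antichains and establish Theorem \ref{thmeven}. Section \ref{sec4} contains two inequalities for intersecting and cross-intersecting families, and Section \ref{sec5} uses them to prove Theorem \ref{thmmain}. We close with some open problems.

\section{Preliminaries}\label{sec2}

\subsection{Shadows and stability for intersecting families}

A family is {\it intersecting} if any two members meet. By the Erd\H{o}s--Ko--Rado theorem \cite{EKR1961}, an intersecting family in $\binom{[n]}k$ with $n\ge2k$ has at most $\binom{n-1}{k-1}$ members. The equality case of the next theorem is recorded in \cite{FK2021}.

\begin{theorem}[Katona \cite{Kat1964}]\label{thm-shadow}
If $\cH$ is a nonempty intersecting family of $k$-sets, then $|\partial\cH|\ge|\cH|$. Equality holds only if $\cH=\binom Qk$ for some set $Q$ with $|Q|=2k-1$.
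\end{theorem}

We use the Kruskal--Katona theorem in the following form.

\begin{theorem}[Lov\'asz \cite{Lov1979}]\label{thm-Lov}
If $\cH$ is a family of $k$-sets with $|\cH|=\binom xk$ for a real $x\ge k$, then for each $j\le k$ at least $\binom xj$ sets of size $j$ lie in members of $\cH$.
\end{theorem}

The stability result that we need is a special case of a theorem of Kupavskii and Zakharov, which strengthens one of Frankl \cite{Fra1987}. The case $k=2$ is immediate, since an intersecting graph is a star or a triangle.

\begin{theorem}[See \cite{Fra1987,KZ2018}]\label{thm-KZ}
Let $n>2k\ge4$ and let $\cH\subseteq\binom{[n]}k$ be intersecting. If $|\cH|>3\binom{n-3}{k-2}+\binom{n-3}{k-3}$, then some element lies in all but at most $\binom{n-4}{k-3}$ members of $\cH$.
\end{theorem}

\subsection{The shifting operation}

A $k$-uniform family is {\it shifted} if, whenever it contains $\{b_1<\cdots<b_k\}$, it also contains every $\{a_1<\cdots<a_k\}$ with $a_i\le b_i$ for all $i$. Two families are {\it cross $t$-intersecting} if every member of one meets every member of the other in at least $t$ elements. The shifting operation of \cite{EKR1961} gives the following standard facts.

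\begin{fact}[See \cite{FraShift}]\label{fact-shift}
{\rm (1)} A uniform intersecting family can be replaced by a shifted intersecting family of the same size and uniformity whose shadow is no larger.\\
{\rm (2)} Two uniform cross $t$-intersecting families can be replaced by shifted cross $t$-intersecting families of the same sizes and uniformities.\\
{\rm (3)} If $A$ and $B$ belong, respectively, to two shifted cross $t$-intersecting families, then $|A\cap[\ell]|+|B\cap[\ell]|\ge\ell+t$ for some $\ell$.
\end{fact}

\subsection{Random sets}

A uniformly random $k$-subset $A$ of $[n]$ contains a given $i$-set with probability at most $(k/n)^i$. For a fixed set $Z$, the variable $|A\cap Z|$ is at most half of its mean $\mu$ with probability at most $e^{-\mu/8}$; see \cite[Theorem 2.10]{JLR}. Apart from the largest one, the eigenvalues of the Kneser graph on $\binom{[n]}r$ have absolute value at most $r/(n-r)$ times the degree \cite{LovShannon}. This gives the following estimate.

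\begin{fact}\label{fact-Kneser}
Let $n\ge2r$, and let $(T,T')$ be a uniformly random pair of disjoint $r$-subsets of $[n]$. If $\cH\subseteq\binom{[n]}r$ has density $\alpha$, then
\[ \bigl|\Pr(T,T'\in\cH)-\alpha^2\bigr|\le\frac{r}{n-r}\,\alpha. \]
\end{fact}

\section{A result for pairs of antichains}\label{sec3}

For real $x$, let $\beta_n(x)$ be the function that equals $\binom nk$ at each integer $k$ and is linear between consecutive integers. Pascal's identity becomes
\begin{equation}\label{eq-pascal}
\beta_n(x)=\beta_{n-1}(x)+\beta_{n-1}(x-1).
\end{equation}

\begin{theorem}\label{thm-cross}
Let $a\ge b>-1$ be real numbers such that $s=a+b$ is an integer, and let $n\ge s+\lceil a\rceil+1$. If $\cF,\cG\subseteq2^{[n]}$ are antichains with $|\cF|>\beta_n(a)$ and $|\cG|>\beta_n(b)$, then $|A\sd B|>s$ for some $A\in\cF$ and $B\in\cG$.
\end{theorem}

Real parameters let the induction trade a deficit in one family against a surplus in the other. A similar averaging appears in the recursion for the randomized Littlestone dimension \cite{FHMM2023}. We need two lemmas. The first concerns the slopes $\Delta_m(k)=\binom mk-\binom m{k-1}$.

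\begin{lemma}\label{lem-slope}
For integers $1\le k,l\le m/2$, the numbers
\[ \Delta_m(k)\Delta_m(l)-\Delta_m(k-1)\Delta_m(l-1)\quad\text{and}\quad (m+2-2k)(m+2-2l)-(m+2) \]
have the same sign.
\end{lemma}

\begin{proof}
Put $M=m+2$, $u=M-2k$ and $v=M-2l$. Since $\Delta_m(k)=\binom{m+1}{k}\frac{m+1-2k}{m+1}$, all four slopes are positive, and
\[
\frac{\Delta_m(k)}{\Delta_m(k-1)}=\frac{(M+u)(u-1)}{(M-u)(u+1)}=\frac{1+c_u}{1-c_u},\qquad\text{where } c_u=\frac{u^2-M}{u(M-1)}\in(-1,1).
\]
The same holds for $l$ and $v$. Thus the first number has the sign of
$c_u+c_v=\frac{(u+v)(uv-M)}{uv(M-1)}$.
\end{proof}

The second lemma bounds how closely an antichain can gather around a set $X$. For $X=\emptyset$, part (2) is a form of the Kleitman--Milner theorem \cite{KM1973} on the average size of the members of an antichain. The proof uses Lubell's random chains \cite{Lub1966}.

\begin{lemma}\label{lem-centre-ineq}
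Let $\cF\subseteq2^{[n]}$ be an antichain, let $X\subseteq[n]$, and let $l$ be an integer.\\
{\rm (1)} If $0\le l\le n/2$, then at most $\binom nl$ members of $\cF$ are within distance $l$ of $X$.\\
{\rm (2)} If $l\ge1$, $n\ge3l-1$ and $L=l+\frac{l}{n-2l+1}$, then
\[ \sum_{A\in\cF}\bigl(L-|A\sd X|\bigr)\le(L-l)\binom nl. \]
\end{lemma}

\begin{proof}
In (2) we have $L\le l+1$ and $l\le n/2$. So in both parts we may discard the members at distance more than $l$ from $X$.

The {\it type} of $A$ is $(h,g)=(|X\setminus A|,|A\setminus X|)$. Put $m_1=|X|$, $m_2=n-m_1$ and $w(h,g)=\binom{m_1}h\binom{m_2}g$. Take independent uniformly random maximal chains in $2^X$ and $2^{[n]\setminus X}$. Call $A\in\cF$ {\it selected} if $X\setminus A$ lies on the first chain and $A\setminus X$ lies on the second. This happens with probability $1/w(h,g)$. Hence it suffices to prove each inequality for the selected members, counted with weights $w(h,g)$, for every outcome of the chains.

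Since $\cF$ is an antichain, the types $(h_1,g_1),\ldots,(h_\nu,g_\nu)$ of the selected members can be ordered so that both coordinates strictly increase. We may assume $\nu\ge1$. Put $q=h_\nu+g_\nu\le l$. If $q=0$, then $\nu=1$. Otherwise, consider a type $(h,g)=(h_i,g_i)$ with $i<\nu$, and put $j=j_i=q-h-g$. We claim that
\begin{equation}\label{eq-wings}
w(h+j,g)+w(h,g+j)\ge\Bigl(1+\frac{j(n-2q+1)}{q}\Bigr)w(h,g).
\end{equation}
The integers $e_1=m_1-2h-j$ and $e_2=m_2-2g-j$ have sum $n-2q\ge0$. If $e_1\ge0$, then
\[
\frac{w(h+j,g)}{w(h,g)}=\prod_{\tau=1}^j\frac{h+\tau+e_1}{h+\tau}\ge1+\frac{je_1}{q},
\]
and the analogous bound holds if $e_2\ge0$. If both are nonnegative, then adding the two bounds gives \eqref{eq-wings}, because $j\le q$. If one is negative, then the other is at least $n-2q+1$, and its bound alone gives \eqref{eq-wings}.

The pairs $(h_\nu,g_\nu)$, $(h_i,g_i+j_i)$ and $(h_i+j_i,g_i)$, for $i<\nu$, all have coordinate sum $q$. They are distinct, since their first coordinates are $h_\nu$, $h_i<h_\nu$ and $q-g_i>h_\nu$. Vandermonde's identity and \eqref{eq-wings} give
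\begin{equation}\label{eq-vander}
w(h_\nu,g_\nu)+\sum_{i<\nu}\Bigl(1+\frac{j_i(n-2q+1)}{q}\Bigr)w(h_i,g_i)\le\binom nq.
\end{equation}
As $\binom nq\le\binom nl$, this proves (1).

For (2), note that
\begin{equation}\label{eq-L}
L-i\ge L-l=\frac{l}{n-2l+1}\ge\frac{i}{n-2i+1}\qquad(1\le i\le l).
\end{equation}
Taking $i=q$ shows that $L-q+j_i\le(L-q)\bigl(1+j_i(n-2q+1)/q\bigr)$ for $i<\nu$. So by \eqref{eq-vander} the weighted sum in (2) is at most $(L-q)\binom nq$. Finally, \eqref{eq-L} is equivalent to $(L-i+1)\binom n{i-1}\le(L-i)\binom ni$, and therefore $(L-q)\binom nq\le(L-l)\binom nl$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-cross}}]
Both families are nonempty, because $\beta_n\ge0$. We use induction on $n$.

Suppose first that $b\le0$. If $s<0$, there is nothing to prove. Otherwise $s\le a<s+1$ and $n\ge2s+1$, so $|\cF|>\beta_n(a)\ge\binom ns$. Apply Lemma \ref{lem-centre-ineq}(1) with $X$ any member of $\cG$.

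Now let $b>0$, and put $k=\lceil a\rceil$ and $l=\lceil b\rceil$. Then $1\le l\le k$ and $s\ge k+l-1$, so
\begin{equation}\label{eq-n}
n\ge2k+l.
\end{equation}
In particular $k\le (n-1)/2$, and $f=\beta_{n-1}$ is strictly increasing on $[-1,k]$. For $z\in[n]$, the two {\it sections} of a family at $z$ are obtained by taking the members that contain $z$, or the members that avoid $z$, and deleting $z$. They are antichains on $n-1$ points.

\medskip
{\bf Claim 1.} There is a $z$ at which both sections of $\cG$ have more than $f(b-1)$ members.

Let $X$ consist of the elements lying in more than half of the members of $\cG$. The sum over $z$ of the size of the smaller section is $\sum_{B\in\cG}|B\sd X|$. By \eqref{eq-n} we may apply Lemma \ref{lem-centre-ineq}(2), so this sum is greater than
\[ L\beta_n(b)-(L-l)\binom nl=nf(b-1). \]
The last identity holds because both sides are linear in $b\in[l-1,l]$, and they agree at $b=l-1$ and $b=l$. This proves Claim 1.

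\medskip
Fix such a $z$. Let $F^-\le F^+$ and $G^-\le G^+$ be the sizes of the sections of $\cF$ and $\cG$ at $z$. It suffices to find $x,y\in[0,1]$ with $x+y=1$ such that, for one of the pairs $(F,G)=(F^+,G^-)$ and $(F,G)=(F^-,G^+)$,
\begin{equation}\label{eq-goal}
F>f(a-1+x)\quad\text{and}\quad G>f(b-1+y).
\end{equation}
Indeed, we can then choose a section of $\cF$ of size at least $F$ and a section of $\cG$ of size at least $G$ on opposite sides of $z$. The parameters $a-1+x$ and $b-1+y$ lie in $(-1,a]$ and have sum $s-1$. By induction, these sections contain sets at distance more than $s-1$, and the element $z$ adds one to this distance.

If $F^+>f(a)$, then \eqref{eq-goal} holds with $x=1$ by Claim 1. So assume $F^+\le f(a)$, whence $F^->f(a-1)$ by \eqref{eq-pascal}. If $G^+>f(b)$, then \eqref{eq-goal} holds with $y=1$. We may therefore write
\[ F^\pm=f(a-1+x^\pm),\qquad G^\pm=f(b-1+y^\pm),\qquad x^\pm,y^\pm\in(0,1]. \]
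Define increasing bijections of $[0,1]$ by
\[
U(x)=\frac{f(a-1+x)-f(a-1)}{f(a)-f(a-1)},\qquad V(y)=\frac{f(b-1+y)-f(b-1)}{f(b)-f(b-1)}.
\]

{\bf Claim 2.} $U(x)+V(1-x)\le1$ for all $x\in[0,1]$.

If $a$ and $b$ are integers, then $U$ and $V$ are the identity. Otherwise $a=k-1+\varphi$ and $b=l-\varphi$ with $0<\varphi<1$. The function $U(x)+V(1-x)$ equals $1$ at both ends, and it is linear on each side of $x=1-\varphi$. Writing $\Delta=\Delta_{n-1}$, we have
\[
\frac{U(1-\varphi)}{1-U(1-\varphi)}=\frac{(1-\varphi)\Delta(k-1)}{\varphi\,\Delta(k)},\qquad
\frac{V(\varphi)}{1-V(\varphi)}=\frac{\varphi\,\Delta(l-1)}{(1-\varphi)\Delta(l)}.
\]
The claim says that the product of these two ratios is at most $1$. By Lemma \ref{lem-slope}, this is equivalent to
\begin{equation}\label{eq-barrier}
(n+1-2k)(n+1-2l)\ge n+1.
\end{equation}
Put $v=n+1-2l\ge2$. By \eqref{eq-n}, the left side is at least $(l+1)v\ge v+2l=n+1$. This proves Claim 2.

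\medskip
By \eqref{eq-pascal} and the hypothesis, $U(x^+)+U(x^-)>1$ and $V(y^+)+V(y^-)>1$. Hence $U(x^+)+V(y^-)>1$ or $U(x^-)+V(y^+)>1$. By Claim 2, we get $x^++y^->1$ or $x^-+y^+>1$. Decreasing both numbers in this pair until their sum is $1$, while keeping them nonnegative, gives \eqref{eq-goal}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmeven}}]
Part (1) is Theorem \ref{thm-cross} with $\cG=\cF$ and $a=b=r$.

For part (2), put $t=n-2r$ and $H(k)=\binom nk+\binom n{k+t}$. We first show that $H(k)\le H(r)=2\binom nr$ for every integer $k$. We have $H(r-i)=H(r+i)$, and
\[ H(r+i+1)-H(r+i)=\Delta_n(r+1+i)-\Delta_n(r-i). \]
Let $i\ge0$. The right side is clearly nonpositive unless $r+1+i\le n/2$. In that case $i\le t/2-1\le r$, where the second inequality follows from $t^2\le 2r+t+2$. For $|j|\le i$, apply Lemma \ref{lem-slope} with $k=r+1+j$ and $l=r+1-j$. Since $(t-2j)(t+2j)\le n+2$, we obtain
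\[
\left(\frac{\Delta_n(r+1+i)}{\Delta_n(r-i)}\right)^2=\prod_{j=-i}^{i}\frac{\Delta_n(r+1+j)\,\Delta_n(r+1-j)}{\Delta_n(r+j)\,\Delta_n(r-j)}\le1,
\]
as required.

Now take a uniformly random maximal chain in $2^{[n]}$. It contains at most one member of $\cF$ and at most one member of $\cF^c$. Give such a member the weight $\binom nk$, where $k$ is its size. The expected total weight is $2|\cF|$. A member of $\cF$ and a member of $\cF^c$ are at distance at least $t$, so if both lie on the chain, their sizes differ by at least $t$. By unimodality of the binomial coefficients, the total weight is always at most $\max_kH(k)=2\binom nr$.
\end{proof}

\section{Results for intersecting and cross-intersecting families}\label{sec4}

In this section and the next, $r\ge1$ and
\[ p=\frac rn,\qquad N=\binom nr. \]
We assume that $p$ is smaller than a suitable absolute constant. All constants implied by $O(\cdot)$ are absolute. We shall use
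\begin{equation}\label{eq-binom}
\binom{n-1}{r-1}=pN,\quad \sum_{i<r}\binom ni\le2pN,\quad\sum_{i<r-1}\binom ni\le4p^2N,\quad\binom n{r+j}\le p^{-j}N\ \ (j\ge0).
\end{equation}

The first result says that the sets in the high layers are far fewer than the $r$-sets which they exclude.

\begin{theorem}\label{thm-out}
Let $\cT\subseteq\binom{[n]}r$ have density at least $1/6$. Let $\cO$ be a family of sets of size at least $r+2$ such that $|T\sd B|\le2r+1$ for all $T\in\cT$ and $B\in\cO$. Let $u$ be the density of the family of $r$-sets that are disjoint from some member of $\cO$. Then
\[ |\cO|\le(pu)^4N. \]
\end{theorem}

\begin{proof}
Members of $\cO$ have size at most $3r+1$. Fix $j\ge2$ with $\cO_{r+j}\ne\emptyset$, put $k=r+j\le4r$, and let $\mu$ be the density of $\cO_k$. We bound $\mu$ in two ways.

First, write $|\cO_k|=\binom x{n-k}$ with $n-k\le x\le n$. Theorem \ref{thm-Lov}, applied to $\cO_k^c$, gives $u\ge\prod_{i<r}\frac{x-i}{n-i}$, while $\mu=\prod_{i<n-k}\frac{x-i}{n-i}$. The factors lie in $(0,1]$ and are nonincreasing in $i$. Since $n-k\ge8r$, we get $\mu\le u^8$.

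Second, $\cT$ and $\cO_k$ are cross $t$-intersecting with $t=\lfloor j/2\rfloor\ge j/3$. By Fact \ref{fact-shift}(2), we may assume for this estimate that both are shifted. If an $r$-set $T$ has $|T\cap[\ell]|>\ell/120$ for some $\ell$, then $|T\cap[120i]|\ge i$ for some $i\ge1$. The density of such sets is at most
\[ \sum_{i\ge1}\binom{120i}{i}p^i\le\sum_{i\ge1}(120ep)^i<\frac16. \]
So some $T\in\cT$ satisfies $|T\cap[\ell]|\le\ell/120$ for all $\ell$. By Fact \ref{fact-shift}(3), for each $B\in\cO_k$ there is an $\ell$ with $|B\cap[\ell]|\ge\ell+t-\ell/120$. This forces $\ell\ge120t$ and $|B\cap[\ell]|\ge\ell/2$. Hence
\[
\mu\le\sum_{\ell\ge120t}2^\ell(4p)^{\ell/2}\le\sum_{\ell\ge120t}p^{\ell/3}\le p^{30t}\le p^{10j}.
\]

The geometric mean of the two bounds is $\mu\le u^4p^{5j}$. By \eqref{eq-binom}, we get $|\cO_{r+j}|\le u^4p^{4j}N$, and it remains to sum over $j\ge2$.
\end{proof}

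The excluded $r$-sets may already lie in the shadow of the $(r+1)$-st layer. For this reason we also need a surplus in Theorem \ref{thm-shadow}. The partition used below is a variant of the one in Frankl \cite{Fra1991}.

\begin{theorem}\label{thm-surplus}
Let $\cD\subseteq\binom{[n]}{r+1}$ be intersecting, with $|\cD|=\delta N\ge4^{r+2}$. Then
\[ |\partial\cD|-|\cD|\ge(p\delta)^3N. \]
\end{theorem}

\begin{proof}
By Fact \ref{fact-shift}(1), we may assume that $\cD$ is shifted. Note that $\delta\le1$ by Theorem \ref{thm-shadow}.

Call a pair $(i,R)$ {\it admissible} if $i\ge0$, $|R|=r+1-i$, and the $j$-th smallest element of $R$ exceeds $2i+2j$ for every $j$. For such a pair, put
\[ \cH(i,R)=\Bigl\{P\in\tbinom{[2i]}{i}:P\cup R\in\cD\Bigr\}. \]
Each $A\in\cD$ arises from exactly one admissible pair. Namely, $i$ is the largest integer with $|A\cap[2i]|\ge i$, and $R=A\setminus[2i]$. Thus $|\cD|=\sum|\cH(i,R)|$.

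Each $\cH(i,R)$ is intersecting, and it is empty for $i=0$. Indeed, suppose that $P,P'\in\cH(i,R)$ are disjoint, allowing $P=P'=\emptyset$. By shiftedness, $\cD$ would contain the disjoint $(r+1)$-sets $P\cup\{2i+1,2i+3,\ldots\}$ and $P'\cup\{2i+2,2i+4,\ldots\}$.

A set $T=P\cup R$ with $P\in\partial\cH(i,R)$ lies in $\partial\cD$. It determines $(i,R)$, because $i$ is the largest integer with $|T\cap[2i]|\ge i-1$. Therefore
\begin{equation}\label{eq-pieces}
|\partial\cD|-|\cD|\ge\sum_{(i,R)}\bigl(|\partial\cH(i,R)|-|\cH(i,R)|\bigr),
\end{equation}
and every term is nonnegative by Theorem \ref{thm-shadow}.

Suppose that $A\in\cD$ has the pair $(i,R)$ with $R\ne\emptyset$, and let $R'=R\setminus\{\min R\}$. Then $(i+1,R')$ is admissible. By shiftedness, $\cH(i+1,R')$ contains $[i]+y$ for every $y$ with $i<y\le2i+2$. So its members cover $2i+2$ points, and by Theorem \ref{thm-shadow} the term of $(i+1,R')$ in \eqref{eq-pieces} is at least $1$. We count how many different pairs arise in this way.

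Put $\Lambda=\ln\frac1{p\delta}\ge\ln\frac1p$ and $K=20\Lambda/p$. We discard three kinds of members of $\cD$.
\begin{itemize}
\item Those with $R=\emptyset$. There are at most $4^{r+1}\le|\cD|/4$ of them.
\item Those with $i>\Lambda$. Their density in $\binom{[n]}{r+1}$ is at most $\sum_{i>\Lambda}4^i(2p)^i\le e^{-2\Lambda}$.
\item Those with $i\le\Lambda$, $R\neq\emptyset$ and $\min R>K$. They exist only if $K<n$, and they have at most $\Lambda$ elements in $[\lfloor K\rfloor]$. For a random $(r+1)$-set, the mean number of such elements is at least $16\Lambda$. So their density is also at most $e^{-2\Lambda}$.
\end{itemize}
By \eqref{eq-binom}, each of the last two kinds has at most $(p\delta)^2N/p\le|\cD|/4$ members. Hence at least $\delta N/4$ members remain. A given pair $(i+1,R')$ arises from at most $4^\Lambda K$ of them, since only $A\cap[2i]$ and $\min R$ have to be chosen. As $\Lambda$ is large, \eqref{eq-pieces} yields
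\[
|\partial\cD|-|\cD|\ge\frac{p\delta N}{80\Lambda4^\Lambda}\ge p\delta Ne^{-2\Lambda}=(p\delta)^3N.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{sec5}

We begin by locating a centre. The next lemma is read off from the polynomial argument of Frankl \cite{Fra1985} and Nagy and Patk\'os \cite{NP2021}.

\begin{lemma}\label{lem-inj}
Let $\cF\subseteq2^{[n]}$ be an antichain of diameter at most $2r+1$, and let $Y\subseteq[n]$. There is an injection $\sigma$ from $\cF$ to the sets of size at most $r$ such that $\sigma(A)\subseteq A\sd Y$ for all $A\in\cF$.
\end{lemma}

\begin{proof}
For $A\in\cF$, the function $P_A(B)=\prod_{i=1}^r(|A\setminus B|-i)$ is a polynomial of degree at most $r$ in the characteristic vector of $B$, and $P_A(A)\ne0$. If $B\in\cF\setminus\{A\}$ and $|B|\ge|A|$, then $1\le|A\setminus B|\le r$, so $P_A(B)=0$. By triangularity, the polynomials of degree at most $r$ span all real functions on $\cF$.

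Replacing $x_i$ by $1-x_i$ for $i\in Y$ preserves degrees. Hence the indicator functions of the events $S\subseteq B\sd Y$, with $|S|\le r$, also span all functions on $\cF$. Their matrix has a nonsingular submatrix of order $|\cF|$, and a nonzero term of its determinant gives $\sigma$.
\end{proof}

The proof of the following lemma attaches a label to most $r$-sets and shows that disjoint sets tend to have the same label. Frankl, Kiselev and Kupavskii \cite{FKK} used a labelling of this kind, with single elements as labels, for differences in intersecting families.

\begin{lemma}\label{lem-centre}
Let $\cF\subseteq2^{[n]}$ be an antichain of diameter at most $2r+1$ with $|\cF|\ge N$. Then there is a set $Y$ such that at least $N/6$ members of $\cF$ are at distance exactly $r$ from $Y$.
\end{lemma}

\begin{proof}
We may assume that $|\cF|=N$. Let $Y_0$ consist of the elements lying in more than half of the members, and take $\sigma$ from Lemma \ref{lem-inj} for $Y_0$. By \eqref{eq-binom}, the $r$-sets outside $\sigma(\cF)$ have density $\beta\le2p$. Throughout, $(T,T')$ is a uniformly random pair of disjoint $r$-sets. We use Fact \ref{fact-Kneser} with $r/(n-r)\le2p$.

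Start with the $r$-sets in $\sigma(\cF)$. Repeatedly delete an $r$-set if more than a tenth of the $r$-sets disjoint from it lie outside the current family. We claim that the density $\omega$ of the $r$-sets outside the current family never exceeds $2\beta$. This is clear if $\beta=0$. Otherwise $\beta\ge1/N$, so at the first moment with $\omega>2\beta$ we have $\omega\le3\beta\le6p$. The probability that both $T$ and $T'$ lie outside the family is then at least $(\omega-\beta)/10>\omega/20$, and at most $\omega^2+2p\omega\le8p\omega$. This is a contradiction.

So the final family $\cS$ has density at least $1-4p$, and $\Pr(T'\in\cS\mid T)\ge0.9$ for every $T\in\cS$. For $T=\sigma(A)\in\cS$, write $A\sd Y_0=T\cup X_T$ with $X_T\cap T=\emptyset$. Let $E$ be the event that $T,T'\in\cS$. On $E$, the two corresponding members of $\cF$ are at distance
$2r+|X_T\sd X_{T'}|-2|X_T\cap T'|-2|X_{T'}\cap T|$, and so
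\begin{equation}\label{eq-label}
|X_T\sd X_{T'}|\le1+2|X_T\cap T'|+2|X_{T'}\cap T|.
\end{equation}

Let $\pi_z=\Pr(T\in\cS,\ z\in X_T)$ and $\eta=\sum_z\pi_z$. The choice of $Y_0$ gives $\pi_z\le1/2$. Therefore
\[ \Pr(E,\ z\in X_T\setminus X_{T'})\ge0.9\pi_z-\pi_z^2-2p\pi_z\ge\pi_z/3. \]
Summing over $z$ and using symmetry, we get $\mathbb{E}[\mathbf 1_E|X_T\sd X_{T'}|]\ge2\eta/3$. Given $T$, each element of $X_T$ lies in $T'$ with probability $r/(n-r)$, so
\begin{equation}\label{eq-hit}
\mathbb{E}[\mathbf 1_E|X_T\cap T'|]\le2p\eta.
\end{equation}
Taking expectations in \eqref{eq-label} gives $2\eta/3\le1+8p\eta$, whence $\eta\le2$. By \eqref{eq-label} and \eqref{eq-hit}, the probability that $E$ holds and $|X_T\sd X_{T'}|\ge2$ is at most $8p$.

Split $\cS$ according to the parity of $|X_T|$. The larger class has density at least $0.49$, so it contains both $T$ and $T'$ with probability at least $0.23$. In that event $|X_T\sd X_{T'}|$ is even. Hence $\Pr(E,\ X_T=X_{T'})\ge0.23-8p\ge0.2$. Let $\alpha_X$ be the density of $\{T\in\cS:X_T=X\}$. Then
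\[ 0.2\le\sum_X(\alpha_X^2+2p\alpha_X)\le\max_X\alpha_X+2p, \]
so $\alpha_X\ge1/6$ for some $X$. Take $Y=Y_0\sd X$. If $T=\sigma(A)\in\cS$ and $X_T=X$, then $A\sd Y=T$.
\end{proof}

We now prove Theorem \ref{thmmain}. The listed families attain the bound, and $\cM(n,r)$ has diameter $2r+1$. It therefore suffices to consider an antichain $\cF$ of diameter at most $2r+1$ with $|\cF|\ge N$, and to show that $\cF$ or $\cF^c$ is isomorphic to $\binom{[n]}r$ or $\cM(n,r)$.

Take $Y$ from Lemma \ref{lem-centre}. Replacing $\cF$ by $\cF^c$ and $Y$ by its complement if necessary, we may assume $|Y|\le n/2$. Put
\[ \cG=\{A\sd Y:A\in\cF\},\qquad\cD=\cG_{r+1},\qquad\cO=\bigcup_{i\ge r+2}\cG_i. \]
Then $\cG$ has diameter at most $2r+1$, so $\cD$ is intersecting. Let $\cW$ be the family of $r$-sets that are disjoint from some member of $\cO$, and let $u$ be its density. We have $\cW\cap\cG_r=\emptyset$, and Theorem \ref{thm-out} with $\cT=\cG_r$ gives
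\begin{equation}\label{eq-O}
|\cO|\le(pu)^4N\le p^4N.
\end{equation}

{\bf Case I.} $Y=\emptyset$, so that $\cG=\cF$.

Let $\cN=\binom{[n]}r\setminus\cF_r$. Let $\cF_{<r}$ consist of the members of size less than $r$, and let $\cU$ be the family of $r$-sets containing such a member. Since $\cF$ is an antichain, $\cU$ and $\partial\cD$ are disjoint subfamilies of $\cN$. A random maximal chain contains at most one member of $\cF_{<r}$, and if it contains one, then it passes through $\cU$. Hence
\[ \frac{|\cU|}{N}\ge\sum_{A\in\cF_{<r}}\binom{n}{|A|}^{-1}\ge\frac{2|\cF_{<r}|}{N}. \]
Using $|\cF|\ge N$, we obtain
\begin{equation}\label{eq-pay}
|\cO|\ge|\cN|-|\cF_{<r}|-|\cD|\ge\frac12\bigl(|\cN|-|\partial\cD|\bigr)+\bigl(|\partial\cD|-|\cD|\bigr).
\end{equation}
Both brackets are nonnegative, the second by Theorem \ref{thm-shadow}.

{\bf Subcase 1.1.} $\cO=\emptyset$.

Then both brackets vanish. Thus $\cN=\partial\cD$ and $\cF_{<r}=\emptyset$. By Theorem \ref{thm-shadow}, either $\cD=\emptyset$ or $\cD=\binom Q{r+1}$ with $|Q|=2r+1$. So $\cF$ is isomorphic to $\binom{[n]}r$ or $\cM(n,r)$.

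{\bf Subcase 1.2.} $\cO\ne\emptyset$.

Members of $\cO$ have size at most $3r+1$, so
\[ |\cN|\ge uN\ge\binom{n-3r-1}{r}\ge128^r\ge2\cdot4^{r+2}. \]
If $|\cD|\le uN/2$, then \eqref{eq-pay} gives $|\cO|\ge(|\cN|-|\cD|)/2\ge uN/4$. If $|\cD|>uN/2$, then \eqref{eq-pay} and Theorem \ref{thm-surplus} give $|\cO|\ge(pu/2)^3N$. Both conclusions contradict \eqref{eq-O}.

\medskip
{\bf Case II.} $Y\ne\emptyset$.

We shall show that $|\cF|<N$, which is a contradiction. Write $S\prec S'$ if $S\sd Y\subsetneq S'\sd Y$. No two members of $\cG$ are comparable in this order, and
\begin{equation}\label{eq-chain}
S+y\prec S\prec S+z\qquad\text{for } y\in Y\setminus S\text{ and }z\notin Y\cup S.
\end{equation}

{\bf Subcase 2.1.} $|\cD|>3pN$.

We have $3pN\ge3\binom{n-3}{r-1}+\binom{n-3}{r-2}$. By Theorem \ref{thm-KZ}, some $x$ lies in all but at most $\binom{n-4}{r-2}\le p^2N$ members of $\cD$. Put
\[ \cP=\bigl\{G\setminus\{x\}:G\in\cG,\ |G\setminus\{x\}|\le r\bigr\}. \]
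Sets that differ only in $x$ are comparable, so different members $G$ give different members of $\cP$. With \eqref{eq-O}, this yields $|\cF|\le|\cP|+O(p^2N)$. The number of subsets of $[n]\setminus\{x\}$ of size at most $r$ is $N+O(p^2N)$. It suffices to show that at least $pN/7$ of them are missing from $\cP$, for then $|\cF|\le N-pN/7+O(p^2N)<N$.

Suppose that $Y=\{x\}$. At least $N/6-pN\ge N/7$ sets $T\in\cG_r$ avoid $x$, and each gives a member $T+x$ of $\cF$. If $S$ lies in the shadow of these sets, then neither $S$ nor $S+x$ is in $\cF$, so $S\notin\cP$. Double counting shows that this shadow has at least $\frac17\binom{n-1}{r-1}=pN/7$ members.

Otherwise, fix $y\in Y\setminus\{x\}$. The family $\cP$ has no chain of three sets under $\prec$, since two of them would come from members of $\cG$ that agree on $x$. Each $(r-1)$-set $S\subseteq[n]\setminus\{x,y\}$ has at least $n/2-r\ge r$ extensions $S+z$ with $z\notin Y\cup S\cup\{x\}$, and each $r$-set extends at most $r$ such sets. By Hall's theorem, we can choose distinct extensions $S+z_S$. The chains $S+y\prec S\prec S+z_S$ are pairwise disjoint, and each contains a set missing from $\cP$. There are $\binom{n-2}{r-1}\ge pN/2$ of them.

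{\bf Subcase 2.2.} $|\cD|\le3pN$.

By \eqref{eq-binom} and \eqref{eq-O}, at most $6pN$ of the $r$-sets lie outside $\cG$. Call an $(r-1)$-set $S$ {\it bad} if $S+z\notin\cG$ for every $z\notin Y\cup S$. There are at least $n/3$ such $z$, so double counting shows that at most $18p^2N$ sets are bad. By \eqref{eq-chain}, if $|S|=r-1$ and $S\cup Z\in\cG$ for some $Z\subseteq Y\setminus S$, possibly empty, then $S$ is bad.

Choose $Y'\subseteq Y$ of size $m=\min\{|Y|,4\}$. By the preceding observation and \eqref{eq-binom}, the following members of $\cG$ number $O(p^2N)$ in total:
\begin{itemize}
\item those of size at most $r-1$;
\item those of size $r$ that meet $Y'$;
\item those of size $r+1$ that have at least two elements in $Y'$.
\end{itemize}
Let $\cE=\binom{[n]\setminus Y'}{r}$, so that $|\cE|\le(1-mp+6p^2)N$. For $i\in\{0,1\}$, let $\cD^i$ consist of the members of $\cD$ with exactly $i$ elements in $Y'$. By \eqref{eq-O},
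\begin{equation}\label{eq-last}
|\cF|\le|\cG\cap\cE|+|\cD^0|+|\cD^1|+O(p^2N).
\end{equation}
If $m=4$, the right side is at most $|\cE|+3pN+O(p^2N)<N$.

Now let $m\le3$, so that $Y'=Y$. For $i\in\{1,2\}$, let $\cE^i$ consist of the $T\in\cE$ such that $T+y\in\cD$ for at least $i$ elements $y\in Y$. By \eqref{eq-chain}, the subfamilies $\cG\cap\cE$, $\partial\cD^0$ and $\cE^1$ of $\cE$ are pairwise disjoint. Also, $|\cD^0|\le|\partial\cD^0|$ by Theorem \ref{thm-shadow}.

Any two members of $\cE^2$ can be extended to members of $\cD$ by different elements of $Y$. Hence $\cE^2$ is intersecting, and $|\cE^2|\le pN$ by the Erd\H{o}s--Ko--Rado theorem. It follows that $|\cD^1|\le|\cE^1|+(m-1)pN$. Substituting in \eqref{eq-last}, we obtain
\[ |\cF|\le|\cE|+(m-1)pN+O(p^2N)\le\bigl(1-p+O(p^2)\bigr)N<N. \]
This finishes Case II and the proof of Theorem \ref{thmmain}.\qed

\section{Concluding remarks}\label{sec6}

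For even $d$, our results leave the second question of Problem \ref{prob1} open only when
\[ \sqrt{n+2}<n-d\le n/3. \]
The smallest such case is $n=12$, $d=8$. Although the induction for Theorem \ref{thm-cross} starts with $a=b$, it may reach a pair of families in which one has almost the size of a middle layer. When $n\le3r$, inequality \eqref{eq-barrier} can fail at such a pair.

For odd $d$ we need $n\ge Cd$, and we have not tried to optimize $C$. Even the range known for even $d$ seems to need a new idea, because the argument of Section \ref{sec3} does not gain the half unit lost in rounding $d/2$ down.

\begin{problem}
Does every antichain in $2^{[n]}$ of diameter at most $2r+1$ have at most $\binom nr$ members when $n\ge3r+2$?
\end{problem}

Nagy and Patk\'os \cite{NP2021} asked for more than Problem \ref{prob1}. A positive answer to their question, stated below, would cover all the remaining cases. Lemma \ref{lem-inj} holds under their hypothesis, but Theorem \ref{thm-out} and Lemma \ref{lem-centre} use the diameter.

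\begin{problem}[Nagy--Patk\'os \cite{NP2021}]
Let $n\ge2r$, and let $\cF\subseteq2^{[n]}$ satisfy $1\le\min\{|A\setminus B|,|B\setminus A|\}\le r$ for all distinct $A,B\in\cF$. Is it true that $|\cF|\le\binom nr$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{EKR1961}
P. Erd\H{o}s, C. Ko, R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 12 (1961) 313--320.

\bibitem{FHMM2023}
Y. Filmus, S. Hanneke, I. Mehalel, S. Moran, Optimal prediction using expert advice and randomized Littlestone dimension, in: Proceedings of the 36th Conference on Learning Theory, 2023.

\bibitem{Fra1985}
P. Frankl, Bounding the size of a family knowing the cardinality of differences, Studia Sci. Math. Hungar. 20 (1985) 33--36.

\bibitem{Fra1987}
P. Frankl, Erd\H{o}s--Ko--Rado theorem with conditions on the maximal degree, J. Combin. Theory Ser. A 46 (1987) 252--263.

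\bibitem{FraShift}
P. Frankl, The shifting technique in extremal set theory, in: Surveys in Combinatorics 1987, London Math. Soc. Lecture Note Ser. 123, Cambridge Univ. Press, 1987, pp. 81--110.

\bibitem{Fra1991}
P. Frankl, Shadows and shifting, Graphs Combin. 7 (1991) 23--29.

\bibitem{Fra2017}
P. Frankl, A stability result for the Katona theorem, J. Combin. Theory Ser. B 122 (2017) 869--876.

\bibitem{FraAnti}
P. Frankl, Antichains of fixed diameter, Mosc. J. Comb. Number Theory 7 (3) (2017).

\bibitem{FK2021}
P. Frankl, G.O.H. Katona, On strengthenings of the intersecting shadow theorem, J. Combin. Theory Ser. A 184 (2021), No. 105510.

\bibitem{FKK}
P. Frankl, S. Kiselev, A. Kupavskii, Best possible bounds on the number of distinct differences in intersecting families, arXiv:2106.05355.

\bibitem{GLX2023}
J. Gao, H. Liu, Z. Xu, Stability through non-shadows, Combinatorica 43 (2023) 1125--1137.

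\bibitem{GXZ2026}
G. Ge, Z. Xu, X. Zhao, Largest Sperner families with restricted differences, (2026), arXiv:2607.22298.

\bibitem{JLR}
S. Janson, T. \L uczak, A. Ruci\'nski, Random Graphs, Wiley, New York, 2000.

\bibitem{Kat1964}
G.O.H. Katona, Intersection theorems for systems of finite sets, Acta Math. Acad. Sci. Hungar. 15 (1964) 329--337.

\bibitem{Kle1966}
D.J. Kleitman, On a combinatorial conjecture of Erd\H{o}s, J. Combin. Theory 1 (1966) 209--214.

\bibitem{KM1973}
D.J. Kleitman, E.C. Milner, On the average size of the sets in a Sperner family, Discrete Math. 6 (1973) 141--147.

\bibitem{KZ2018}
A. Kupavskii, D. Zakharov, Regular bipartite graphs and intersecting families, J. Combin. Theory Ser. A 155 (2018) 180--189.

\bibitem{LW2024}
Y. Li, B. Wu, Stabilities for non-uniform $t$-intersecting families, Electron. J. Combin. 31 (4) (2024), \#P4.3.

\bibitem{Lov1979}
L. Lov\'asz, Combinatorial Problems and Exercises, North-Holland, Amsterdam, 1979.

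\bibitem{LovShannon}
L. Lov\'asz, On the Shannon capacity of a graph, IEEE Trans. Inform. Theory 25 (1979) 1--7.

\bibitem{Lub1966}
D. Lubell, A short proof of Sperner's lemma, J. Combin. Theory 1 (1966) 299.

\bibitem{Mil1968}
E.C. Milner, A combinatorial theorem on systems of sets, J. London Math. Soc. 43 (1968) 204--206.

\bibitem{NP2021}
D.T. Nagy, B. Patk\'os, On $L$-close Sperner systems, Graphs Combin. 37 (2021) 789--796.

\bibitem{Spe1928}
E. Sperner, Ein Satz \"uber Untermengen einer endlichen Menge, Math. Z. 27 (1928) 544--548.

\bibitem{XY}
Z. Xu, C.H. Yip, Sperner systems with restricted differences, arXiv:2210.02409.

\end{thebibliography}

\end{document}
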